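\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large-amplitude hydroelastic waves]{Large-amplitude periodic hydroelastic waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady periodic waves with general vorticity on water of finite depth covered by a Cosserat plate. We find the critical rigidity for bifurcation from laminar flow, correcting a criterion of Matioc and P\u ar\u au, and we construct waves of large amplitude. Monotone waves of every sufficiently small wavelength exist for all admissible data, and their rescaled profiles tend to Euler's rectangular elastica. If the current is fast or the plate is soft, the whole bifurcating branch is monotone and leads either to this limiting shape or to a stagnation point. Stagnation is excluded for soft plates, and for a class of vorticities that includes irrotational flow.
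\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A floating ice sheet bends as a wave passes beneath it, and its elastic response acts back on the water. We consider this interaction for two-dimensional flows of an inviscid fluid of unit density over a flat bed. The ice is the massless Cosserat plate of \cite{PT11}, which resists bending only. In a frame moving with the wave, the fluid occupies $\Omega_\eta:=\{-d<y<\eta(x)\}$. The velocity $(u,v)$, the pressure $P$, and the profile $\eta$ are $\lambda$-periodic in $x$ and satisfy
\begin{equation}\label{Euler}
\left.
\begin{aligned}
uu_x+vu_y=-P_x,\quad uv_x+vv_y=-P_y-g,\quad u_x+v_y&=0&&\text{in $\Omega_\eta$},\\
P=\alpha H(\eta),\quad v&=u\eta'&&\text{on $y=\eta(x)$},\\
v&=0&&\text{on $y=-d$},\\
\textstyle\int_0^\lambda\eta\dd x&=0.
\end{aligned}
\right\}
\end{equation}
Here $g\geq0$ is gravity, $\alpha>0$ is the flexural rigidity, and
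\[
H(\eta):=\omega^{-1}(\omega^{-1}\kappa')'+\tfrac12\kappa^3,\qquad \kappa:=\omega^{-3}\eta'',\qquad \omega:=(1+\eta'^2)^{1/2}.
\]
Let $\psi$ be the stream function, with $\nabla\psi=(-v,u)$ and $\psi=0$ on the surface. We fix $\beta\in(0,1)$, a mass flux $p_0<0$, and a vorticity function $\gamma\in{\rm C}^\beta([p_0,0])$. By a \emph{wave} we mean a solution of \eqref{Euler} with $u,v,P\in{\rm C}^{1+\beta}(\overline{\Omega_\eta})$ and even $\eta\in{\rm C}^4(\R)$ such that
\begin{equation}\label{wave}
u<0\ \text{ and }\ u_y-v_x=\gamma(-\psi)\ \text{ in $\overline{\Omega_\eta}$},\qquad \psi=-p_0\ \text{ on $y=-d$}.
\end{equation}

Periodic hydroelastic waves have been obtained by variational methods in \cite{T08,BaT11} and, in weak form for a related rotational model, in \cite{BT11}. For irrotational flow of infinite depth, Akers, Ambrose, and Sulon \cite{AAS17} proved a global bifurcation theorem. Among its alternatives are blow-up of the curvature, self-intersection, and return to a flat state. For constant vorticity, small-amplitude waves were constructed by Martin and P\u ar\u au \cite{MaP} and, under an extensible membrane, by Zhang and Zhou \cite{ZZ}.

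The closest work is that of Matioc and P\u ar\u au \cite{MP}, who treat \eqref{Euler}--\eqref{wave} with $\lambda$ as bifurcation parameter. Put $\Gamma(p):=\int_{p_0}^p\gamma$. They show that a laminar wave ($\eta=0$) exists exactly when
\begin{equation}\label{lam}
\int_{p_0}^0(\vartheta-2\Gamma)^{-1/2}\dd p=d\qquad\text{for some }\vartheta>2\max\Gamma.
\end{equation}
Its speed on the streamline $\psi=-p$ is $a(p):=(\vartheta-2\Gamma(p))^{1/2}$. They then obtain a local curve of nonlaminar waves when $g\int_{p_0}^0a^{-3}\dd p<1$.

Far from the laminar flow much less is known. For gravity waves, global branches are controlled through monotonicity properties preserved by the maximum principle \cite{CS04}. Such arguments already appear to be unavailable in the presence of surface tension, see \cite[Remark 6.4]{WW23}. Computations show hydroelastic branches that end at static shapes of the plate \cite{BPV11,BPW24}, but we know of no proof of this behaviour.

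In this paper we prove monotonicity along a global branch and identify its limiting shape. The main tool is a comparison principle for the \emph{integral} of the dynamic pressure along the surface. It shows that a suitable function of the slope is concave, and this in turn controls the height, slope, and curvature of the wave.

We assume \eqref{lam} throughout and set $a_0:=a(0)$, $R:=\max a^2/\min a^2$, and
\begin{equation}\label{m}
\begin{aligned}
m(k)&:=\min\Big\{\int_{p_0}^0(a^3f'^2+k^2af^2)\dd p\,:\,f(p_0)=0,\ f(0)=1\Big\},\\
\alpha_c&:=\sup_{k>0}\frac{m(k)-g}{k^4}\in(0,\infty].
\end{aligned}
\end{equation}
A wave is determined by $(\lambda,\eta)$. We identify $\eta$ with $\eta(\lambda\,\cdot)\in X$, where $X$ is the space of even, $1$-periodic ${\rm C}^{2+\beta}$-functions of zero mean. A \emph{bifurcation point} is a point $(\lambda,0)\in(0,\infty)\times X$ that is a limit of nonlaminar waves. Let $\cS$ consist of the nonlaminar waves and the bifurcation points.

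\begin{thm}\label{T1}
\begin{itemize}
\item[(i)] We have $\alpha_c=\infty$ if and only if
\begin{equation}\label{super}
g\int_{p_0}^0a^{-3}\dd p\leq1.
\end{equation}
If $\alpha>\alpha_c$, there is no bifurcation point.
\item[(ii)] Let $\alpha<\alpha_c$. The dispersion relation
\begin{equation}\label{disp}
g+\alpha k^4=m(k)
\end{equation}
has exactly one positive root if \eqref{super} holds, and exactly two otherwise. Let $k_*$ be the largest root and $\lambda_*:=2\pi/k_*$. Then $(\lambda_*,0)$ is the bifurcation point of smallest wavelength. Near it, $\cS$ is a smooth curve $(\lambda(\sigma),\eta(\sigma))$ with $\lambda(0)=\lambda_*$ and $\eta(\sigma)=\sigma\cos(2\pi x/\lambda(\sigma))+o(\sigma)$ in $X$.
\item[(iii)] Let $\cC$ be the connected component of $\cS$ through $(\lambda_*,0)$. If \eqref{super} holds, then
\[
\lambda+\frac1\lambda+\max|\eta''|+\frac1{\min(d+\eta)}+\frac1{\min|(u,v)|}
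\]
is unbounded on $\cC$.
\end{itemize}
\end{thm}

The main result is much more precise than (iii). We call a wave \emph{monotone} if $\eta'<0$ on $(0,\lambda/2)$ and $\eta$ has exactly one inflection point there. Its minimal period is then $\lambda$. Set
\[
\cW(s):=\int_0^s(1+t^2)^{-5/4}\dd t,\qquad W_\infty:=\cW(\infty)=1.1981\ldots
\]
Euler's \emph{rectangular elastica} is the graph of the continuous, even, $1$-periodic function $\eta_\infty$ of zero mean given by
\begin{equation}\label{elastica}
\cW(-\eta_\infty'(x))=4W_\infty\min\{x,\tfrac12-x\},\qquad 0<x<\tfrac12.
\end{equation}
It is an equilibrium of the unloaded plate, with vertical tangents at its inflection points.

\begin{thm}\label{T2}
There are $c_0,C_0>0$ depending only on $R$, and $\lambda_0\in(0,\infty]$ depending only on $(d,p_0,\gamma)$, with $\lambda_0=\infty$ if
\begin{equation}\label{sign}
\gamma\text{ is Lipschitz continuous and }\gamma(0)\leq0\leq\gamma(p_0),
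\end{equation}
such that the following assertions hold.
\begin{itemize}
\item[(i)] Let $\lambda<\lambda_0$ and $k:=2\pi/\lambda$ satisfy
\begin{equation}\label{C1}
g\leq c_0a_0^2\Big(\frac1d+\frac1\lambda\Big)\qquad\text{and}\qquad g+\alpha k^4>m(k).
\end{equation}
Then there is a monotone wave of wavelength $\lambda$. For any $g$ and $\alpha$, this applies to all sufficiently small $\lambda$.
\item[(ii)] Assume that
\begin{equation}\label{C2}
g\leq c_0a_0^2\Big(\frac1d+\Big(\frac{a_0^2}{\alpha}\Big)^{1/3}\Big).
\end{equation}
Then $\alpha<\alpha_c$, and $\cC\setminus\{(\lambda_*,0)\}$ consists of monotone waves and their translates by $\lambda/2$. At least one of the following occurs.
\begin{itemize}
\item[(iia)] $\cC$ contains a monotone wave of every wavelength $\lambda\in(0,\lambda_*)$.
\item[(iib)] A sequence in $\cC$ converges to a solution of \eqref{Euler} with $\lambda>0$, $\eta\in{\rm C}^4(\R)$, and $\eta>-d$ that has a stagnation point $u=v=0$.
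\end{itemize}
If $C_0(\alpha/a_0^2)^{1/3}<\lambda_0$, then {\rm(iia)} holds and {\rm(iib)} does not. This is the case under \eqref{sign}, and for every $\gamma$ when $\alpha$ is small.
\item[(iii)] The monotone waves constructed in {\rm(i)} and {\rm(ii)} satisfy
\[
\max|\kappa|\leq C_0/\lambda,\qquad \eta(0)-\eta(\lambda/2)\leq C_0\min\{\lambda,d\}.
\]
As $\lambda\to0$ with the other data fixed, $\lambda^3\max|\eta'|$ and $|(u,v)|$ stay between positive constants, and
\[
\frac{\eta(\lambda\,\cdot)}\lambda\to\eta_\infty\ \text{ uniformly},\qquad \frac{\eta(0)-\eta(\lambda/2)}\lambda\to\frac1{W_\infty}=0.8346\ldots
\]
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] Theorem \ref{T1}(ii) contains the local existence result of \cite{MP}. Theorem 1.1(iia) of \cite{MP} (arXiv version) asserts that nothing bifurcates when $g\int a^{-3}\geq1$. By Theorem \ref{T1}, this is incorrect whenever $\alpha<\alpha_c$. The argument in \cite{MP} uses a lemma that was derived under the opposite inequality.
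\item[(ii)] Theorem \ref{T2}(i) gives waves even when $\alpha>\alpha_c$, that is, when there is no bifurcation at all.
\item[(iii)] We do not decide the borderline case $\alpha=\alpha_c$ in Theorem \ref{T1}, and we have not computed $c_0$. When \eqref{C2} fails, we do not claim that $\cC$ is monotone or reaches the elastica. In Theorem \ref{T1}(iii), $\lambda$ need not be the minimal period.
\end{itemize}
\end{rem}

\begin{rem}
If $\gamma=0$, then $a\equiv a_0=|p_0|/d$, $R=1$, $\lambda_0=\infty$, and $m(k)=a_0^2k\coth(kd)$. When $gd=a_0^2$, for example, \eqref{disp} has a positive root for every $\alpha$. The constant $c_0$ is now absolute. The branch $\cC$ joins the uniform flow to the elastica whenever $gd\leq c_0a_0^2$ or $g^3\alpha\leq c_0^3a_0^8$.
\end{rem}

\noindent Outline: Section \ref{S2} reduces the problem to a fixed point equation for $\eta$. Section \ref{S3} contains the comparison principle, and Section \ref{S4} the a priori estimates. The theorems are proved in Section \ref{S5}.

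\section{Equivalent formulations of the problem}\label{S2}

From now on $L:=\lambda/2$, $k:=2\pi/\lambda$, and $\delta(x):=\min\{x,L-x\}$ for $x\in[0,L]$. Primes on functions of $x$ refer to the unscaled variable.

\subsection{The height function formulation}
The stream function of a wave solves
\begin{equation}\label{psi}
\Delta\psi=\gamma(-\psi)\ \text{ in $\Omega_\eta$},\qquad\psi=0\ \text{ on $y=\eta(x)$},\qquad\psi=-p_0\ \text{ on $y=-d$}.
\end{equation}
Define $h$ on the closure of $\Omega:=\R\times(p_0,0)$ by $\psi(q,h(q,p))=-p$. Then $u=-1/h_p$ and $v=-h_q/h_p$. We set
\[
B:=\frac{1+h_q^2}{2h_p^2}+\Gamma(p)=\frac12|\nabla\psi|^2+\Gamma(p).
\]
By \cite[Proposition 2.1]{MP}, waves correspond to even, $\lambda$-periodic functions $h\in{\rm C}^{2+\beta}(\overline\Omega)$ with $h_p>0$, whose trace $\eta=h(\cdot,0)\in{\rm C}^4(\R)$ has zero mean, and which solve
\begin{equation}\label{h}
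\left.
\begin{aligned}
(h_q/h_p)_q-B_p&=0&&\text{in $\Omega$},\\
h&=-d&&\text{on $p=p_0$},\\
\alpha H(\eta)&=b-B-g\eta&&\text{on $p=0$}.
\end{aligned}
\right\}
\end{equation}
Here $b$ is the mean of $B(\cdot,p)$, which is independent of $p$ by \eqref{h}$_1$. The quantity $b-B$ is the dynamic pressure $P+gy$.

We call a $\lambda$-periodic weak solution $h\in{\rm C}^1(\overline\Omega)$ of \eqref{h}$_1$ with $h_p>0$ a \emph{flow}. Adding a constant to a flow gives a flow with the same $B$. The next lemma is a truncation argument in the spirit of Kato's inequality.

\begin{lemma}\label{Kato}
Let $h,\wt h$ be flows with traces $\eta,\wt\eta$, and let $h\leq\wt h$ on $p=p_0$. Then
\[
\int_{\{q\in(0,\lambda)\,:\,\eta(q)>\wt\eta(q)\}}(B-\wt B)(q,0)\dd q\leq0.
\]
For even flows, $(0,\lambda)$ may be replaced by $(0,L)$. If also $\eta\leq\wt\eta$, then $h\leq\wt h$.
\end{lemma}

\begin{proof}
The field $V:=(h_q/h_p,-B)$ is the gradient, at $\xi=\nabla h$, of the function $(1+\xi_1^2)/(2\xi_2)-\Gamma\xi_2$. This function is strictly convex on $\{\xi_2>0\}$. Test the difference of the two equations with $\zeta:=\min\{(h-\wt h)^+/t,1\}$, $t>0$, which vanishes on $p=p_0$. This gives
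\[
-\int_0^\lambda\big((B-\wt B)\zeta\big)(q,0)\dd q=\frac1t\iint_{\{0<h-\wt h<t\}}(V-\wt V)\cdot\nabla(h-\wt h)\geq0,
\]
the double integral being taken over one period. Letting $t\to0$ proves the first claim. If $\eta\leq\wt\eta$, the left side vanishes for every $t$. Strict convexity then gives $\nabla(h-\wt h)^+=0$.
\end{proof}

In particular, a flow is determined by its boundary values. Comparing $h$ with its translates shows that, if $h=-d$ on $p=p_0$,
\begin{equation}\label{slope}
|h_q|\leq\max|\eta'|,\qquad\text{that is,}\qquad|\psi_x|\leq\max|\eta'|\,|\psi_y|.
\end{equation}

\subsection{A fixed point equation for the profile}
Let $\cO$ be the set of $(\lambda,\eta)\in(0,\infty)\times X$ for which there is a flow $h\in{\rm C}^{2+\beta}(\overline\Omega)$ with trace $\eta$ and with $h=-d$ on $p=p_0$. This flow is unique, hence even. Multiplied by $h_p^3$, equation \eqref{h}$_1$ reads
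\[
(1+h_q^2)h_{pp}-2h_ph_qh_{pq}+h_p^2h_{qq}-\gamma h_p^3=0.
\]
Its linearization is uniformly elliptic, has ${\rm C}^\beta$ coefficients, and has no term of order zero. After rescaling $q$, Schauder theory and the implicit function theorem show that $\cO$ is open and that $h$ depends smoothly on $(\lambda,\eta)$. For $(\lambda,\eta)\in\cO$ define
\[
\Phi(x):=\int_0^x\big(b-B(q,0)\big)\dd q,\qquad J(x):=\int_0^x\eta\dd q,\qquad G:=\Phi-gJ.
\]
These functions are odd and periodic, so they vanish at $0$ and $L$.

Following Deckelnick and Grunau \cite{DG07}, who used this substitution for unloaded elastic graphs, we put
\[
s:=-\eta',\qquad w:=\cW(s).
\]
Direct differentiation gives
\[
H(\eta)=\big(\omega^{-5}\eta'''-\tfrac52\omega^{-7}\eta'\eta''^2\big)'=-(\omega^{-5/2}w'')'.
\]
For even $\eta$, the boundary condition \eqref{h}$_3$ is therefore equivalent to
\begin{equation}\label{w}
-\alpha w''=\omega^{5/2}G.
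\end{equation}
As in \cite{MP}, we invert the highest derivative. Equation \eqref{w} becomes
\begin{equation}\label{fix}
\eta=\Psi(\lambda,\alpha,\eta):=\partial_x^{-3}\big(\tfrac52\omega^{-2}\eta'\eta''^2+\alpha^{-1}\omega^5G\big),
\end{equation}
where $\partial_x^{-1}$ is the periodic primitive of zero mean. The expression in parentheses is odd and lies in ${\rm C}^\beta$. Thus $\Psi$ is smooth with values in $X\cap{\rm C}^{3+\beta}$, and it is locally compact as a map into $X$. A fixed point lies in ${\rm C}^{4+\beta}$. Hence the waves are exactly the solutions of \eqref{fix} in $\cO$.

\begin{lemma}\label{compact}
Let $(\lambda_n,\eta_n)$ be waves with rigidities $\alpha_n$. Assume that $\lambda_n^{\pm1}$, $\alpha_n^{\pm1}$, $\max|\eta_n''|$, and $1/\min(d+\eta_n)$ are bounded. Then a subsequence converges to a solution of \eqref{Euler} with $\eta\in{\rm C}^4$ and $\eta>-d$. The profiles converge in $X$, and the velocities converge uniformly after flattening the domain. The limit is a wave unless it has a stagnation point. Under \eqref{sign}, it has none.
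\end{lemma}

\begin{proof}
Flatten $\Omega_{\eta_n}$ by $(x,y)\mapsto(x/\lambda_n,(y+d)/(\eta_n+d))$. The $W^{2,r}$-estimates for \eqref{psi}, see \cite[Chapter 9]{GT}, bound $\psi_n$ in ${\rm C}^1$. So $G_n$ is bounded, and \eqref{fix} bounds $\eta_n'''$. Schauder estimates then bound $\psi_n$ in ${\rm C}^{2+\beta}$. A subsequence converges to a solution of \eqref{psi} and \eqref{fix}, and this gives a solution of \eqref{Euler} with $P=b-\frac12|\nabla\psi|^2-\Gamma(-\psi)-gy$. The limit satisfies $0\leq\psi\leq-p_0$, $\psi_y\leq0$, and the second inequality in \eqref{slope}. Hence $\psi_y<0$ wherever $\nabla\psi\neq0$.

Assume \eqref{sign}, and let $K$ be a Lipschitz constant of $\gamma$. The nonnegative functions $\psi$ and $-p_0-\psi$ both satisfy $\Delta\chi\leq K\chi$. Hopf's lemma gives $\nabla\psi\neq0$ on the surface and on the bed. Also $\psi_y\in W^{2,r}_{\rm loc}$ satisfies $|\Delta\psi_y|\leq K|\psi_y|$. The strong maximum principle gives $\psi_y<0$ in the interior.
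\end{proof}

\section{A comparison principle for the surface pressure}\label{S3}

In the rest of the paper, $c$ and $C$ denote positive constants that depend only on $R$.

For $b>\max\Gamma$ set $a_b:=(2b-2\Gamma)^{1/2}$. The function $h_b(p):=-d+\int_{p_0}^pa_b^{-1}$ is a laminar flow with $B\equiv b$. Its depth $D(b):=\int_{p_0}^0a_b^{-1}$ decreases strictly to zero as $b\to\infty$, and $D(\vartheta/2)=d$.

Now let $(\lambda,\eta)\in\cO$, with its constant $b$, and let $\bar h$ be the mean of $h$ in $q$. Jensen's inequality gives $b\geq1/(2\bar h_p^2)+\Gamma$. Hence $b>\max\Gamma$ and $d=\int\bar h_p\dd p\geq D(b)$, so that $b\geq\vartheta/2$. Let $Q:=2(b-\Gamma(0))$, which is the mean of $|\nabla\psi|^2$ along the surface with respect to $x$. Since $a_b^2=a^2+2b-\vartheta$, we have
\begin{equation}\label{Q}
Q\geq a_0^2,\qquad R^{-1}\leq a_b^2/Q\leq R,\qquad \ell:=\min\{D(b),1/k\}\leq\min\{d,1/k\}.
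\end{equation}

We shall compare $h$ with a flow that has the same $b$ and a sinusoidal surface. It is essential that the estimates are uniform in $b$ and $k$.

\begin{lemma}\label{test}
There is $\e_0=\e_0(R)>0$ with the following property. For $0<\e\leq\e_0\ell$ there is an even flow $\wt h$ with $\wt h=-d$ on $p=p_0$ and trace $\wt\eta={\rm const}+\e\cos kq$, such that $\wt B(\cdot,0)$ has mean $b$ and
\[
cQ\frac\e\ell\,\delta(x)\leq\wt\Phi(x):=\int_0^x\big(b-\wt B(q,0)\big)\dd q\leq CQ\frac\e\ell\,\delta(x),\qquad x\in[0,L].
\]
\end{lemma}

\begin{proof}
Write $D=D(b)$, $Y:=h_b(p)+d\in[0,D]$, and $\rho(Y):=a_b^2/Q$, so that $\rho(D)=1$. For $\wt h=h_b(p)+\phi(q,Y)$, equation \eqref{h}$_1$ becomes
\begin{equation}\label{phi}
\operatorname{div}\big(\rho(\nabla\phi+N(\nabla\phi))\big)=0,\qquad N(\xi):=\Big(\frac{\xi_1}{1+\xi_2},\ \frac12-\frac{1+\xi_1^2}{2(1+\xi_2)^2}\Big)-\xi.
\end{equation}
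Moreover $b-\wt B=Q\rho(\phi_Y+N_2(\nabla\phi))$. The map $N$ is analytic near $0$, and $N(\xi)=O(|\xi|^2)$.

\emph{Step 1: a linear estimate.} Let $\nu\in\R\setminus\{0\}$, let $F_1,F_2$ be continuous with $|F_j|\leq1$, and let $\varphi$ solve
\begin{equation}\label{ode}
\big(\rho(\varphi'+F_2)\big)'=\rho(\nu^2\varphi-i\nu F_1),\qquad\varphi(0)=\varphi(D)=0.
\end{equation}
We claim that $|\varphi'|+|\nu\varphi|\leq C$. Fix $Y_0\in[0,D]$, and put $l:=\min\{D,1/|\nu|\}$ and $\chi:=e^{-|\nu||Y-Y_0|}$. Test \eqref{ode} with $\chi\overline\varphi$. Since $|\chi'|=|\nu|\chi$, Young's inequality gives
\[
\int_0^D(|\varphi'|^2+|\nu\varphi|^2)\chi\dd Y\leq C\int_0^D\chi\dd Y\leq Cl.
\]
So the mean of $|\varphi'|+|\nu\varphi|$ over an interval of length $l$ containing $Y_0$ is at most $C$. As $|\nu|l\leq1$, this implies $|\nu\varphi(Y_0)|\leq C$. Since $Y_0$ is arbitrary, \eqref{ode} shows that $\rho(\varphi'+F_2)$ has derivative at most $C|\nu|$ in modulus. Its mean over the same interval is bounded, so $|\varphi'(Y_0)|\leq C$.

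\emph{Step 2: the nonlinear problem.} We work in the Banach algebra of series $\sum_nF^n(Y)e^{inkq}$ with continuous coefficients and norm $\sum_n\max|F^n|$. For a pair $F=(F_1,F_2)$ in this algebra, define $TF=\sum_n\phi^n(Y)e^{inkq}$ as follows. For $n\neq0$, $\phi^n$ solves \eqref{ode} with $\nu=nk$ and data $F^n$. For $n=0$, we require $(\phi^0)'=-F_2^0$ and $\phi^0(0)=0$. Then $\operatorname{div}(\rho(\nabla TF+F))=0$, and $\|\nabla TF\|\leq C\|F\|$ by Step 1.

Let $f$ solve $(\rho f')'=k^2\rho f$ with $f(0)=0$ and $f(D)=1$. Both $f$ and $\rho f'$ are nonnegative and increasing. Moreover, $f'(D)$ is the minimum of $\int_0^D\rho(f'^2+k^2f^2)$ under these boundary conditions. It therefore lies between $R^{-1}k\coth(kD)$ and $Rk\coth(kD)$. Hence
\[
c/\ell\leq f'(D)\leq C/\ell,\qquad\|\nabla(f\cos kq)\|\leq C/\ell.
\]
For $\e/\ell\leq\e_0$ small, the contraction principle gives a real, even solution of
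\[
\phi=\e f\cos kq+TN(\nabla\phi),\qquad\text{with}\quad\|\nabla\phi-\e\nabla(f\cos kq)\|\leq C(\e/\ell)^2.
\]
It solves \eqref{phi} and satisfies $|\nabla\phi|\leq1/2$, so $\wt h$ is a flow with the required boundary values. By the choice of $\phi^0$, the function $b-\wt B(\cdot,0)$ has zero mean. It equals $Q\e f'(D)\cos kq+O(Q\e^2/\ell^2)$. Integrating from the nearer endpoint of $[0,L]$ gives
\[
\wt\Phi(x)=Q\e f'(D)\frac{\sin kx}k+O\big(Q\e^2\ell^{-2}\delta(x)\big).
\]
Since $\frac2\pi\delta\leq k^{-1}\sin kx\leq\delta$, the claim follows after decreasing $\e_0$.
\end{proof}

\begin{prop}\label{comp}
Let $(\lambda,\eta)\in\cO$ and $0<\e\leq\e_0\ell$.
\begin{itemize}
\item[(i)] If $s>\e k\sin kx$ on $(0,L)$, then $\Phi\geq cQ(\e/\ell)\delta$ on $[0,L]$.
\item[(ii)] If $s<\e k\sin kx$ on $(0,L)$, then $\Phi\leq CQ(\e/\ell)\delta$ on $[0,L]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\wt h$ be as in Lemma \ref{test}. In case (i), $\eta-\wt\eta$ is strictly decreasing on $[0,L]$. Fix $x\in(0,L)$ and set $t:=\eta(x)-\wt\eta(x)$.

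If $t\geq0$, then $h\leq\wt h+t$ on $p=p_0$, and the set where $\eta>\wt\eta+t$ is $(0,x)$. Lemma \ref{Kato} gives $\int_0^x(B-\wt B)(q,0)\dd q\leq0$. This means $\Phi(x)\geq\wt\Phi(x)$.

If $t<0$, then $\wt h+t\leq h$ on $p=p_0$, and the set where $\wt\eta+t>\eta$ is $(x,L)$. Lemma \ref{Kato} gives $\int_x^L(\wt B-B)(q,0)\dd q\leq0$. Since $B$ and $\wt B$ have the same mean, again $\Phi(x)\geq\wt\Phi(x)$.

This proves (i). Exchanging $h$ and $\wt h$ proves (ii).
\end{proof}

\section{A priori estimates}\label{S4}

Let $\cM$ be the class of nonlaminar waves that satisfy
\begin{equation}\label{M}
s\geq0\qquad\text{and}\qquad\Phi\geq2gJ\qquad\text{on }[0,L].
\end{equation}
For such a wave write
\[
S:=\max s,\qquad W:=\max w=\cW(S),\qquad A:=\eta(0)-\eta(L),\qquad\mu:=QL^3/\alpha.
\]
Since $\eta$ is nonincreasing on $[0,L]$ and has zero mean, $0\leq J\leq A\delta$. Also $\Phi'=b-B\leq Q/2$. Therefore
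\begin{equation}\label{G}
0\leq\Phi/2\leq G\leq\Phi\leq QL/2\qquad\text{on }[0,L].
\end{equation}

\subsection{The shape of the profile}

\begin{lemma}\label{lower}
Every wave in $\cM$ is monotone and satisfies
\[
s\geq W\delta/L,\qquad WL\leq8d,\qquad\Phi\geq cQW(1+L/d)\delta.
\]
\end{lemma}

\begin{proof}
By \eqref{w} and \eqref{G}, $w$ is concave on $[0,L]$. Hence $s\geq w\geq W\delta/L$. Next,
\[
d>-\eta(L)=\frac1L\int_0^Lxs\dd x\geq\frac W{L^2}\int_0^Lx\delta\dd x=\frac{WL}8.
\]
Take $\e:=\min\{WL/10,\e_0\ell\}$. Then $\e k\sin kx\leq\e\pi^2\delta/L^2<s$ on $(0,L)$. By \eqref{Q}, $WL/\ell\geq W\max\{L/d,\pi\}$, and the right side is at most $8$. So $\e/\ell\geq cW(1+L/d)$, and Proposition \ref{comp}(i) gives the bound for $\Phi$. In particular $G>0$ on $(0,L)$. Thus $w'$ is strictly decreasing, and $\eta''=-\omega^{5/2}w'$ changes sign exactly once.
\end{proof}

In the next lemma a dot denotes differentiation with respect to $t:=x/L\in[0,1]$. With $\widehat G:=L^2G/\alpha$, we obtain from \eqref{w}, \eqref{G}, and Lemma \ref{lower} that
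\begin{equation}\label{scaled}
-\ddot w=\omega^{5/2}\widehat G,\qquad\big(\tfrac12\dot w^2\big)^{\textstyle\cdot}=-\widehat G\dot s,\qquad c\mu W\min\{t,1-t\}\leq\widehat G\leq\mu/2.
\end{equation}

\begin{lemma}\label{apriori}
Every wave in $\cM$ satisfies
\[
\mu(1+S)\leq C,\qquad|\dot w|\leq C,\qquad|\kappa|\leq C/L,\qquad A\leq CWL\leq C\min\{L,d\}.
\]
If $S>2$, then also
\begin{equation}\label{steep}
\mu S\geq c,\qquad\int_{\{t\in[0,1]\,:\,s>T\}}s\dd t\leq C(1+T)^{-1/2}\quad\text{for all }T\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Testing the first equation of \eqref{scaled} with $\sin\pi t$ gives $\pi^2W\geq c\mu W$. So $\mu\leq C$. Let $t_1$ be the maximum point of $w$. The function $s$ increases on $[0,t_1]$ and decreases on $[t_1,1]$, and
\begin{equation}\label{energy}
\tfrac12\dot w(t)^2=\int_t^{t_1}\widehat G\dot s\dd t',\qquad\text{whence}\qquad\dot w^2\leq\mu S.
\end{equation}
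We have $|\kappa|=\omega^{-1/2}|\dot w|/L$ and $WL\leq8d$. It therefore remains to prove $\mu S\leq C$, $A\leq CWL$, and \eqref{steep}. If $S\leq2$, then $\mu S\leq C$ and $A\leq SL\leq CWL$.

Assume $S>2$, so that $W\geq c$. Put $r:=\min\{t_1,1-t_1\}$. Since $W\leq r\max|\dot w|$, \eqref{energy} gives
\begin{equation}\label{r}
\mu Sr^2\geq c.
\end{equation}
In particular $\mu S\geq c$. On $I:=[t_1-r/2,t_1+r/2]$ we have $\widehat G\geq c\mu r$. So \eqref{energy} gives
\begin{equation}\label{onI}
\dot w^2\geq c\mu r(S-s)\qquad\text{on }I.
\end{equation}
Let $z$ be an endpoint of $I$. If $s(z)\leq S/2$, we apply \eqref{onI}. Otherwise $s>S/2$ between $t_1$ and $z$, and there $-\ddot w\geq c\mu rS^{5/2}$. In either case
\begin{equation}\label{end}
|\dot w(z)|\geq c\min\big\{(\mu rS)^{1/2},\ \mu r^2S^{5/2}\big\}.
\end{equation}

By \eqref{r}, the right side of \eqref{end} is at least $c$. By concavity, $|\dot w|\geq c$ outside $I$. Together with \eqref{r} and \eqref{onI}, this gives $\dot w^2\geq c(1-s/S)$ on all of $[0,1]$. Use $s$ as the variable of integration on each side of $t_1$. For $0\leq T<S$,
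\[
\int_{\{s>T\}}s\dd t\leq C\int_T^S\frac{s(1+s^2)^{-5/4}}{(1-s/S)^{1/2}}\dd s\leq C(1+T)^{-1/2}.
\]
The last step follows by splitting the integral at $S/2$. This proves \eqref{steep}, and $T=0$ gives $A\leq CL\leq CWL$.

Finally, let $z$ be the endpoint of $I$ that faces the more distant end of $[0,1]$. Its distance from that end is $1-3r/2\geq1/4$. Concavity gives $|\dot w(z)|\leq4W\leq C$. By \eqref{end}, either $\mu rS\leq C$ or $\mu r^2S^{5/2}\leq C$. In the first case \eqref{r} gives $r\geq c$, so $\mu S\leq C$. In the second case \eqref{r} gives $S\leq C$, and again $\mu S\leq C$.
\end{proof}

These estimates improve the inequalities \eqref{M} from which they were derived.

\begin{lemma}\label{strict}
There is $c_1=c_1(R)>0$ such that every wave in $\cM$ with
\begin{equation}\label{c1}
g\leq c_1a_0^2(1/d+1/\lambda)
\end{equation}
satisfies $\Phi-2gJ\geq\Phi/2$. All waves sufficiently close to it, for nearby values of $\alpha$, also lie in $\cM$.
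\end{lemma}

\begin{proof}
By Lemmas \ref{lower} and \ref{apriori},
\[
4gJ\leq CgWL\delta\leq Cc_1QW(1+L/d)\delta\leq\Phi
\]
if $c_1$ is small. So $s$ and $\Phi-2gJ$ are both bounded below by positive multiples of $\delta$. They vanish at $0$ and $L$, and they depend continuously on $(\lambda,\eta)$ in ${\rm C}^1$. Hence \eqref{M} persists under small perturbations.
\end{proof}

\begin{lemma}\label{gap}
A sequence in $\cM$ along which $\lambda^{-1}$ and $\alpha$ are bounded satisfies the assumptions of Lemma \ref{compact}.
\end{lemma}

\begin{proof}
By \eqref{Q} and Lemma \ref{apriori}, $a_0^2L^3\leq QL^3(1+S)\leq C\alpha$. So $\lambda$, $\alpha^{-1}$, $Q$, $S$, and $\eta''=-\omega^{5/2}w'$ are bounded.

Suppose that $\theta:=d+\eta(L)\to0$ along a subsequence, and put $x:=L-\sqrt\theta$. Then $d+\eta(x)=O(\theta)$. The laminar flow $h_{b'}$ of depth $d+\eta(x)$ therefore has $b'\geq c'\theta^{-2}$, for some $c'>0$ independent of $\theta$. Its surface lies above $\eta$ exactly on $(x,L)$. Lemma \ref{Kato} gives
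\[
\frac{QL}2\geq\int_x^L\big(B(q,0)-\Gamma(0)\big)\dd q\geq\sqrt\theta\,(b'-\Gamma(0))\to\infty,
\]
a contradiction.
\end{proof}

\subsection{Short waves}

\begin{lemma}\label{short}
There are $\lambda_1>0$ and $K_1\geq1$, depending only on $(d,p_0,\gamma)$, such that $K_1^{-1}\leq|\nabla\psi|\leq K_1$ for all waves in $\cM$ with $\lambda<\lambda_1$.
\end{lemma}

\begin{proof}
In this proof, $K$ denotes constants depending only on $(d,p_0,\gamma)$. Let $\psi_*(y)$ be the stream function of the laminar wave, extended by $-a_0y$ to $y>0$. Lemmas \ref{Kato} and \ref{apriori} give $|h-h_{\vartheta/2}|\leq\max|\eta|\leq CL$. Hence
\[
|\psi-\psi_*|\leq KL,\qquad|\Delta(\psi-\psi_*)|\leq K\qquad\text{in }\Omega_\eta.
\]
Extend $\psi-\psi_*$ oddly across the bed. At points at distance at least $ML$ from the surface, the interior gradient estimate gives $|\nabla(\psi-\psi_*)|\leq K(M^{-1}+ML)$. Fix $M$ large. For small $L$ the right side is at most $\frac12\min a$, which proves the claim at these points.

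Suppose that the claim fails in the remaining layer. Then there are waves in $\cM$ with $L_n\to0$, and points within distance $ML_n$ of their surfaces at which $|\nabla\psi_n|$ tends to $0$ or $\infty$. By periodicity we may assume that these points are $O(L_n)$. Consider $\widehat\psi_n(z):=\psi_n(L_nz)/L_n$. These functions are locally uniformly bounded, and $\Delta\widehat\psi_n\to0$ uniformly.

The rescaled surfaces are graphs in a fixed strip, with curvature at most $C$. For a graph, $(\eta'/\omega)'=\kappa$. Comparing this identity with the same identity for a circle shows that discs of radius $1/C$ tangent to the graph, on either side, do not cross it. The rescaled domains are thus uniformly of class ${\rm C}^{1,1}$, and the $\widehat\psi_n$ are locally bounded in ${\rm C}^{1+\beta}$ up to the boundary.

A subsequence converges to a harmonic function $\widehat\psi\geq0$ on a ${\rm C}^{1,1}$ domain. This domain is connected, because it contains a lower half-plane and the downward ray from each of its points. The limit vanishes on the boundary and satisfies $\widehat\psi_y\leq0$ and $|\widehat\psi+a_0y|\leq K$. Hopf's lemma gives $\nabla\widehat\psi\neq0$ on the boundary, and the strong maximum principle gives $\widehat\psi_y<0$ inside. This contradicts the choice of the points.
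\end{proof}

\begin{lemma}\label{limit}
Fix $\alpha$ and $g$. As $\lambda\to0$ in $\cM$, the quantity $\lambda^3S$ stays between positive constants, $\eta(\lambda\,\cdot)/\lambda\to\eta_\infty$ uniformly, and $A/\lambda\to1/W_\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{short}, $Q$ and $G'=b-B-g\eta$ stay bounded. So $\mu$ is comparable to $L^3$, $\ell=1/k$ for small $L$, and $\widehat G$ has $t$-derivative $O(\mu)$.

We first show that $S>2$ for small $L$. Suppose that $S\leq2$, and set $Z:=\max|\dot w|>0$. By \eqref{scaled}, $Z\leq C\max\widehat G\leq C\mu$. Also $s\leq Cw\leq CZ\delta/L$. For small $\mu$, Proposition \ref{comp}(ii) therefore applies with $\e=C'ZL$, for a suitable $C'=C'(R)$. It gives $\Phi\leq CQZ\delta$, so $\widehat G\leq C\mu Z$. Then $Z\leq C\mu Z$, which is impossible for small $\mu$.

Lemma \ref{apriori} now gives $c\leq\mu S\leq C$. This is the first claim, and it implies $W\to W_\infty$. By \eqref{scaled}, the function $E:=\frac12\dot w^2+\widehat Gs$ satisfies $\dot E=s\,\partial_t\widehat G$. It is bounded, and its oscillation is $O(\mu)$ because $\int_0^1s\dd t\leq C$. Also $\widehat Gs\to0$ in $L^1(0,1)$.

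Along any sequence with $\lambda\to0$ we may thus pass to a subsequence on which $t_1$ converges and $|\dot w|$ tends to a constant in $L^1$. Since $\dot w$ changes sign only at $t_1$, $w$ converges uniformly to a tent function whose two slopes have equal modulus. This tent vanishes at $0$ and $1$ and has height $W_\infty$. It is therefore $2W_\infty\min\{t,1-t\}$, whichever subsequence was chosen.

It follows that $s=\cW^{-1}(w)$ converges pointwise for $t\neq1/2$. By \eqref{steep}, it also converges in $L^1(0,1)$. In view of \eqref{elastica}, this gives the uniform convergence of the profiles. Finally,
\[
\eta_\infty(0)-\eta_\infty(\tfrac12)=\frac1{2W_\infty}\int_0^\infty s(1+s^2)^{-5/4}\dd s=\frac1{W_\infty}.\qedhere
\]
\end{proof}

\section{Bifurcation analysis}\label{S5}

\subsection{Local bifurcation}
In the variable $Y$ of Lemma \ref{test}, with $b=\vartheta/2$, the integral in \eqref{m} equals $\int_0^da^2(f_Y^2+k^2f^2)\dd Y$. Hence
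\begin{equation}\label{mbound}
R^{-1}a_0^2\max\{k,1/d\}\leq m(k)\leq Ra_0^2(k+1/d).
\end{equation}

\begin{lemma}\label{roots}
The number $\alpha_c$ is infinite exactly when \eqref{super} holds. Equation \eqref{disp} has one positive root if \eqref{super} holds. Otherwise it has two for $\alpha<\alpha_c$ and none for $\alpha>\alpha_c$. In these cases all positive roots are simple. For any $\alpha$, a positive root with $m(k)\geq2g$ is simple and is the largest one.
\end{lemma}

\begin{proof}
The minimizer in \eqref{m} solves $(a^3f')'=k^2af$, and $m(k)=a_0^3f'(0)$. So $\wt m(z):=m(\sqrt z)$ is smooth on $[0,\infty)$, with $\wt m(0)=1/\int a^{-3}$. It is concave, being an infimum of affine functions. Moreover $\wt m'(z)=\int af^2>0$ and $z\wt m'(z)<\wt m(z)$.

Thus $\Theta(z):=g+\alpha z^2-\wt m(z)$ is strictly convex, satisfies $\Theta'(0)<0$, and tends to infinity. If \eqref{super} holds, then $\Theta(0)\leq0$. In this case $\Theta$ has exactly one positive zero and is negative before it, for every $\alpha$. Hence $\alpha_c=\infty$.

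Otherwise $\Theta(0)>0$. The function $(\wt m(z)-g)/z^2$ is then negative near $0$. By \eqref{mbound}, it is positive for large $z$ and tends to $0$. So $\alpha_c$ is finite and attained. The minimum of $\Theta$ is negative for $\alpha<\alpha_c$ and positive for $\alpha>\alpha_c$, which gives the number of roots.

Finally, at a positive zero we have $z\Theta'(z)=2(\wt m-g)-z\wt m'>\wt m-2g$. Only the largest zero can have $\Theta'>0$.
\end{proof}

We now linearize at $\eta=0$. The boundary value $\cos\nu q$ produces the variation $f(p)\cos\nu q$ of $h$, where $f$ is the minimizer for $m(\nu)$. The resulting variation of $\Phi$ is $m(\nu)\nu^{-1}\sin\nu x$. Hence the compact operator $\partial_\eta\Psi(\lambda,\alpha,0)$ acts on the $n$th Fourier coefficient, $n\geq1$, as multiplication by
\begin{equation}\label{eig}
\Lambda_n:=\frac{m(nk)-g}{\alpha(nk)^4}.
\end{equation}

Let $t$ denote either $\lambda$, with $\alpha$ fixed, or $\alpha$, with $\lambda$ fixed. In the second case we define $\cS$ in the same way, using pairs $(\alpha,\eta)$. Suppose that at $t=t_*$ the number $k$ is simple and is the largest root of \eqref{disp}. Then $\Lambda_1=1$ and $\partial_t\Lambda_1\neq0$, while $\Lambda_n<1$ for $n\geq2$. This has two consequences.

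First, the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR71} applies. Near $(t_*,0)$, the set $\cS$ is a smooth curve with
\begin{equation}\label{curve}
\eta=\sigma\cos kx+o(\sigma)\qquad\text{in }X.
\end{equation}

Second, the Leray--Schauder index of $\eta=0$ changes sign at $t_*$. Rabinowitz's theorem then gives the following alternative, see \cite{R71} and \cite[Section II.3]{K12}:
\begin{equation}\label{Rab}
\parbox{0.82\textwidth}{the component of $\cS$ through $(t_*,0)$ is not compact, or it contains a point $(t,0)$ with $t\neq t_*$.}
\end{equation}
Local compactness of $\Psi$ on its open domain suffices here. Indeed, if the component is compact, the degree argument takes place in an arbitrarily small neighbourhood of it.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{eig} and the implicit function theorem, $(\lambda,0)$ can be a bifurcation point only if some $nk$ solves \eqref{disp}. Parts (i) and (ii) now follow from Lemma \ref{roots} and \eqref{curve}.

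For (iii), suppose that the stated quantity is bounded on $\cC$. Then $\cC$ is compact by Lemma \ref{compact}. By \eqref{Rab} and Lemma \ref{roots}, it contains $(j\lambda_*,0)$ for some integer $j\geq2$. We use the standard covering argument. Regarding a $\lambda$-periodic wave as $j\lambda$-periodic defines a continuous map $\cS\to\cS$. It sends $(\lambda_*,0)$ into $\cC$, and therefore maps $\cC$ into itself. So $\lambda$ is unbounded on $\cC$, a contradiction.
\end{proof}

\subsection{Global bifurcation}
Let $\tau$ denote translation by half a period. It preserves $\cS$, and $\cM\cap\tau\cM=\emptyset$. The next proof follows the scheme of \cite{CS04}, with \eqref{M} in place of the usual nodal conditions.

\begin{prop}\label{global}
Let $t$ be either of the two parameters. Suppose that at $t=t_*$ the number $k$ solves \eqref{disp} and $m(k)>2g$. Suppose also that every wave of $\cM$ in this one-parameter family satisfies \eqref{c1}. Then the component of $\cS$ through $(t_*,0)$ equals $\cC^+\cup\tau\cC^+$, where $\cC^+\subset\cM\cup\{(t_*,0)\}$ is closed in $\cS$, connected, not compact, and contains $(t_*,0)$.
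\end{prop}

\begin{proof}
By Lemma \ref{roots}, both \eqref{curve} and \eqref{Rab} apply. Put $\mathcal N:=\cM\cup\{(t_*,0)\}$.

We first show that $\mathcal N$ is closed in $\cS$. The inequalities \eqref{M} pass to limits, so we only need to consider sequences $(t_n,\eta_n)\in\cM$ that tend to some $(t,0)$. By \eqref{fix} and the compactness of $\partial_\eta\Psi$, a subsequence of $\eta_n/\|\eta_n\|_X$ converges to a nonzero fixed point $\zeta$ of the linearization at $t$. The function $\zeta$ is nonincreasing on $[0,L]$ and has zero mean. Its first cosine coefficient is therefore positive, and $k$ solves \eqref{disp} at $t$. Now multiply $\Phi_n\geq2gJ_n$ by $\sin(2\pi x/\lambda_n)/\|\eta_n\|_X$, integrate over half a period, and pass to the limit. This gives $m(k)\geq2g$. If $t=\lambda$, Lemma \ref{roots} shows that $t=t_*$. If $t=\alpha$, this follows directly from \eqref{disp}.

Next we show that $\mathcal N\cup\tau\mathcal N$ is open in $\cS$. At points of $\cM\cup\tau\cM$ this is Lemma \ref{strict}. Along the curve \eqref{curve} we have, in ${\rm C}^1$,
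\[
s=\sigma k\sin kx+o(\sigma),\qquad\Phi-2gJ=\sigma\frac{m(k)-2g}k\sin kx+o(\sigma).
\]
So the curve lies in $\cM$ for small $\sigma>0$, and in $\tau\cM$ for small $\sigma<0$.

The component is therefore contained in $\mathcal N\cup\tau\mathcal N$. It contains no other laminar point, so it is not compact by \eqref{Rab}. Let $\cC^+$ be its intersection with $\mathcal N$. The closed sets $\cC^+$ and $\tau\cC^+$ meet in a single point and have connected, noncompact union. Hence each of them is connected and noncompact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Set $\lambda_0:=\infty$ if \eqref{sign} holds, and $\lambda_0:=\lambda_1$ otherwise. By \eqref{Q} and Lemma \ref{apriori}, we can choose $C_0\geq1$ so that all waves in $\cM$ satisfy the two bounds in (iii) and
\begin{equation}\label{lmax}
\lambda\leq C_0(\alpha/a_0^2)^{1/3}.
\end{equation}
The remaining assertions of (iii) are Lemmas \ref{short} and \ref{limit}. It suffices to construct the waves of (i) and (ii) within $\cM$. We take $c_0\leq c_1/C_0$, and decrease it below in dependence on $R$ only.

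(i) Fix $\lambda$ and take $t=\alpha$. For small $c_0$, \eqref{C1} and \eqref{mbound} give $m(k)>2g$. Proposition \ref{global} applies with $t_*:=(m(k)-g)/k^4>0$.

Suppose that $\alpha$ is bounded on $\cC^+$. By Lemmas \ref{gap} and \ref{compact}, every sequence in $\cC^+$ has a subsequence that converges to a solution of \eqref{Euler}. Since $\lambda<\lambda_0$, Lemma \ref{compact} or Lemma \ref{short} shows that the limit has no stagnation point. So $\cC^+$ is compact, a contradiction.

By connectedness, $\cC^+$ contains a wave of $\cM$ for every $\alpha>t_*$. This inequality is the second condition in \eqref{C1}. By \eqref{mbound}, both conditions in \eqref{C1} hold for all small $\lambda$.

(ii) Put $k_1:=(a_0^2/(4R\alpha))^{1/3}$. By \eqref{mbound}, $m(k_1)\geq4\alpha k_1^4$. For small $c_0$, \eqref{C2} and \eqref{mbound} also give $m(k_1)\geq4g$. Thus $g+\alpha k_1^4<m(k_1)$. It follows that $\alpha<\alpha_c$ and $k_*>k_1$, and hence $m(k_*)>2g$. By \eqref{lmax} and \eqref{C2}, every wave in $\cM$ satisfies \eqref{c1}. Proposition \ref{global} therefore applies with $t=\lambda$ and $t_*=\lambda_*$, and $\cC=\cC^+\cup\tau\cC^+$.

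If $\inf_{\cC^+}\lambda=0$, connectedness gives (iia). Otherwise, choose a sequence in $\cC^+$ with no subsequence converging in $\cC^+$. By Lemmas \ref{gap} and \ref{compact}, a subsequence converges to a solution of \eqref{Euler} with a stagnation point. This is (iib).

Finally, let $C_0(\alpha/a_0^2)^{1/3}<\lambda_0$. By \eqref{lmax}, $\lambda<\lambda_0$ for all nonlaminar waves in $\cC$. Lemma \ref{compact} or Lemma \ref{short} then excludes (iib), so (iia) holds.
\end{proof}

\end{document}
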